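# Resolving the birational maps between vortex moduli spaces in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resolve the birational map between any two smooth moduli spaces of stable pairs on a compact Riemann surface, in every rank $R$, degree and genus. The resolution is a canonical smooth projective variety with normal crossing boundary. When a single critical value separates the two spaces, it is obtained from each of them by at most $R-1$ blow-ups along explicit smooth centers. This yields a smooth projective master space with a quasi-free circle action. An example shows that across several critical values the resolution need not be an iterated smooth blow-up.

## 1. Introduction

Stability for a bundle with a section depends on a real parameter, and the moduli space changes birationally as the parameter moves. In rank two each change is a blow-up followed by a blow-down. In higher rank the locus that changes can be singular and reducible. The purpose of this paper is to resolve these maps in all ranks.

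Let $\Sigma$ be a compact Riemann surface of genus $g$. The *type* of a coherent sheaf $F$ on $\Sigma$ is $(\operatorname{rk}F,\deg F)$. Put $\theta_t(F)=\deg F-t\operatorname{rk}F$.

**Definition 1.1** ([B]). A *pair* $P=(E,\phi)$ is a coherent sheaf $E$ with an injection $\phi:\mathcal O\to E$. We write $Q=E/\phi(\mathcal O)$. The pair is *$t$-stable* if $\theta_t<0$ on all nonzero subsheaves of $E$ and $\theta_t>0$ on all nonzero quotients of $Q$.

Unless stated otherwise $E$ has type $(R,d)$ with $R\ge2$. There is no condition on $g$ or $d$. Stability forces $E$ to be locally free and $d/R<t<d/(R-1)$. We call $t$ *critical* if $t=e/r$ for integers $e,r$ with $0<r<R$. The following is known.

**Theorem 1.2** ([B-D], [Th1], [W], [Li]). *Let $t\in(d/R,d/(R-1))$ be non-critical. Then $t$-stability is an open condition, $t$-stable pairs have no automorphisms, and they have a projective fine moduli space $\mathcal B_t$.*

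For $g\ge 2$ and $d>R(2g-2)$, Bradlow, Daskalopoulos and Wentworth [B-D-W] realized the $\mathcal B_t$ as the reduced spaces of a circle action on a generally singular master space, and deduced that they are birational. They resolved the birational maps for $R=2$. In their §7 they asked for a resolution in higher rank, and noted that a Kirwan desingularization of the master space would leave finite quotient singularities.

Fix non-critical values $\sigma<\tau$ such that $\mathcal B_-=\mathcal B_\sigma$ and $\mathcal B_+=\mathcal B_\tau$ are non-empty. Let $U$ be the set of pairs that are stable for both values.

**Definition 1.3.** A *link* of length $l\ge0$ consists of pairs $(E_\pm,\phi_\pm)\in\mathcal B_\pm$, filtrations by subsheaves
$$E_+=F^0\supsetneq F^1\supsetneq\dots\supsetneq F^{l+1}=0,\qquad 0=F_{-1}\subsetneq F_0\subsetneq\dots\subsetneq F_l=E_-,$$
and isomorphisms $\psi_i:F^i/F^{i+1}\to F_i/F_{i-1}$. We require that $\phi_-\in H^0(F_0)$ and that $\psi_0$ carry the image of $\phi_+$ to $\phi_-$. Each of $\psi_1,\dots,\psi_l$ is taken up to a scalar.

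Our first result allows any number of critical values between $\sigma$ and $\tau$.

**Theorem 1.4.** *The links are the points of a canonical smooth projective variety $\widetilde{\mathcal B}$ with the following properties.*

*(i) The forgetful maps $\rho_\pm:\widetilde{\mathcal B}\to\mathcal B_\pm$ are birational morphisms, and are isomorphisms over $U$.*

*(ii) The complement of $U$ is a simple normal crossing divisor $\bigcup D_{r,e}$, where $0<r<R$ and $\sigma<e/r<\tau$. Here $D_{r,e}$ is the set of links in which some $F^i$ has type $(r,e)$. It is irreducible or empty.*

Suppose now that $c=p/q$, in lowest terms, is the only critical value in $[\sigma,\tau]$. Put $m=\lfloor (R-1)/q\rfloor$. For $1\le k\le m$, let $S_k^+\subset\mathcal B_+$ be the locus where the largest semistable subbundle of $E$ of slope $c$ has rank $kq$. Let $S_k^-\subset\mathcal B_-$ be the locus where the largest semistable quotient of $Q$ of slope $c$ has rank $kq$.

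**Theorem 1.5.** *In this situation:*

*(i) $\rho_\pm$ is the composition of the blow-ups along the strict transforms $Z_k^\pm$ of the closures of $S^\pm_m,\dots,S^\pm_1$, in this order.*

*(ii) Each center $Z_k^\pm$ is smooth and irreducible, or empty. Its exceptional divisor pulls back to $D_k:=D_{kq,kp}$. With $r=kq$, the codimensions of $Z_k^+$ and $Z_k^-$ are*
$$r(cR-d)+r(R-r)(g-1)\quad\text{and}\quad r(d-c(R-1))+r(R-1-r)(g-1).$$

*(iii) If $g\ge2$, no compactification of $U$ that dominates $\mathcal B_+$ or $\mathcal B_-$ has fewer boundary components than $\widetilde{\mathcal B}$.*

Thus any two of the $\mathcal B_t$ are joined by a canonical chain of blow-ups and blow-downs with smooth centers. The chain can be assembled into a smooth master space. Recall that an action is *quasi-free* if every stabilizer is trivial or the whole group.

**Theorem 1.6.** *Let $a<b$ be non-critical rationals with $\mathcal B_a,\mathcal B_b$ non-empty, and let $\varepsilon>0$. There is a smooth projective variety $M$ with a quasi-free $\mathbb C^*$-action and a $U(1)$-invariant Kähler form, whose moment map $f:M\to[a,b]$ is a perfect Morse–Bott function, such that:*

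*(i) $f^{-1}(t)/U(1)\cong\mathcal B_t$ whenever $t\in[a,b]$ is farther than $\varepsilon$ from every critical value of the parameter.*

*(ii) The fixed components are $\mathcal B_a$, $\mathcal B_b$ and, for each critical $c=p/q\in(a,b)$ and each $k$, the centers $Z_k^-$, $Z_k^+$ and $2kq-2$ copies of $D_k$. Those belonging to $c$ lie at levels within $\varepsilon$ of $c$.*

Each critical value is therefore replaced by a cluster of nearby critical levels. We do not identify the Kähler metric with the $L^2$ metric of [B-D-W].

For $R=2$, Theorem 1.5 is due to Thaddeus [Th1] (see also [B-D-W], Theorem 6.6), and a resolution across all critical values is given by Bertram's blow-up of secant varieties [Be]. Variation of geometric invariant theory [Th2], [D-H] gives smooth centers when the relevant stabilizers are $\mathbb C^*$, which fails here in general. The blow-ups for coherent systems in [BGMMN] concern smooth, disjoint flip loci. Weak factorization [A-K-M-W] supplies some chain of blow-ups and blow-downs, with no control on the centers or on their order.

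Other work in arbitrary rank computes motives [M-R], determines nef cones for related moduli of pairs [G-I], or builds master stacks after adding flags [Mo]. To our knowledge Theorems 1.4–1.6 are new for general $R$.

Several ideas below are borrowed. Closing up the graph of a group action is the idea of Drinfeld's interpolation [Dr]; compare [Ba-D-F] and the Drinfeld–Lafforgue–Vinberg degeneration [Sch]. The opposite filtrations attached to two limits of one family appear in [La] and [A-HL-H]. Alternating blow-ups with elementary modifications is Bertram's method, and the linear model for Theorem 1.5 is Vainsencher's theorem [V]. Section 5 uses the rings of [A-H] to glue the local models of [G-S]; compare [O-R-S-W].

## 2. Complete collineations of pairs

### §2.1 Parameter spaces

We use two standard facts (see [Ho], Appendix).

- The stack $\mathrm{Coh}_{r,e}$ of sheaves $F$ of type $(r,e)$ is smooth and irreducible, of dimension $-\chi(F,F)$.
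- Given two flat families of sheaves, the *extension stack* of sequences $0\to F\to E\to G\to0$ is smooth over the base, with irreducible fibers of dimension $-\chi(G,F)$.

In particular the stack of all such sequences with $F,G$ of given types is smooth, of dimension
$$-\chi(E,E)+\chi(F,G).\tag{2.1}$$

The stack $\mathcal P_{R,d}$ of pairs is an extension stack over $\mathrm{Coh}_{R-1,d}$, so it is smooth and irreducible. Hence $\mathcal B_\pm$ are smooth and $U$ is dense in both.

Let $F$ be a sheaf of type $(r,e)$ and $P_0=(E_0,\phi_0)$ a pair of type $(R-r,d-e)$. A pair with subsheaf $F$ and quotient $P_0$ is the same as an extension of $Q_0$ by $F$. A pair containing $P_0$ with quotient $F$ is the same as an extension of $F$ by $E_0$. These form extension stacks
$$\mathcal X^+_{r,e},\ \mathcal X^-_{r,e}\longrightarrow \mathrm{Coh}_{r,e}\times\mathcal P_{R-r,d-e}.\tag{2.2}$$
Both are irreducible, and so is their fiber product.

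Fix $o\in\Sigma$ and write $F(n)=F\otimes\mathcal O(no)$. Call $F$ *$n$-good* if $F(n)$ is globally generated and $H^1(F(n))=0$. This property passes to quotients and extensions.

In a link, $F^i$ has the same type as the quotient $E_-/F_{i-1}$ of $Q_-$, for $1\le i\le l$. By stability this type lies in the finite set
$$I=\{(r,e):0<r<R,\ \sigma<e/r<\tau\}.$$
The subsheaves with type in $I$ of the bundles in $\mathcal B_+$ form a bounded family. Choose $n$ so that they, $\mathcal O$, and all bundles in $\mathcal B_\pm$ are $n$-good, and so that $(r,e)\mapsto e+r(n+1-g)$ is injective on $I$. Then in any link the $F^i$, the graded pieces and the $F_i$ are all $n$-good.

Let $V$ be a vector space of dimension $d+R(n+1-g)$, and put $\mathbf G=PGL(V)$ and $H=H^0(\mathcal O(n))$. Let $X$ parametrize all pairs with $E$ $n$-good, together with an isomorphism $V\cong H^0(E(n))$ up to a scalar. Here $E$ may have torsion. As usual $X$ is a $\mathbf G$-invariant locally closed subscheme
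$$X\subset\mathrm{Quot}(V\otimes\mathcal O(-n))\times\mathbb P\,\mathrm{Hom}(H,V).\tag{2.3}$$
It is a principal $\mathbf G$-bundle over an open substack of $\mathcal P_{R,d}$, so it is smooth. Let $X_\pm\subset X$ be the preimages of $\mathcal B_\pm$.

### §2.2 Definition of the resolution

Let $V'$ have the same dimension as $V$. The variety of *complete collineations* from $V$ to $V'$ is the closure of the set of isomorphisms in $\prod_j\mathbb P\,\mathrm{Hom}(\wedge^jV,\wedge^jV')$. For $V'=V$ we denote it by $\overline{\mathbf G}$. We need the following classical facts ([V], [DC-P]; see also [Th3]).

(a) It is smooth and projective, with simple normal crossing boundary $\bigcup_j\Delta_j$.

(b) A point consists of a decreasing flag $V^i$ in $V$, an increasing flag $V'_i$ in $V'$, and isomorphisms $V^i/V^{i+1}\to V'_i/V'_{i-1}$ up to scalars, for $0\le i\le l$. It lies on $\Delta_j$ exactly when $j=\dim V^i$ for some $1\le i\le l$.

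(c) Split both flags, and so identify $V$ and $V'$ with $\bigoplus_{i=0}^lV_i$. For $s\in T=(\mathbb C^*)^l$ put
$$h(s)=\bigoplus_i\, s_1\cdots s_i\cdot\mathrm{id}_{V_i}.\tag{2.4}$$
Then $h$ extends to a morphism $\mathbb A^l\to\overline{\mathbf G}$, and $h(0)$ is the given point. The map $\mathbf G\times\mathbf G\times\mathbb A^l\to\overline{\mathbf G}$, $(\gamma',\gamma,s)\mapsto\gamma'h(s)\gamma^{-1}$, is smooth and pulls the boundary back to $s_1\cdots s_l=0$.

Let $\mathcal V_\pm$ be the vector bundle on $\mathcal B_\pm$ with fibers $H^0(E(n))$. Let $\mathcal C\to\mathcal B_+\times\mathcal B_-$ be the bundle of complete collineations from $\mathcal V_+$ to $\mathcal V_-$. It is projective, and
$$\mathcal C=(X_+\times X_-\times\overline{\mathbf G})/(\mathbf G\times\mathbf G).$$

**Definition 2.1.** $\widetilde{\mathcal B}$ is the closure in $\mathcal C$ of $\{(P,P,\mathrm{id}):P\in U\}$.

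Applying $H^0(\,\cdot\,(n))$ to a link gives a point of $\mathcal C$. This point determines the link, because all the sheaves involved are $n$-good. We therefore regard links as points of $\mathcal C$.

### §2.3 Limits of arcs

**Proposition 2.2.** *Every point of $\widetilde{\mathcal B}$ is a link. More precisely, the limit of an arc $\operatorname{Spec}\mathbb C((\pi))\to U$ is a link that does not depend on $n$ or $o$.*

*Proof.* Every point of $\widetilde{\mathcal B}$ is such a limit. Since $\mathcal B_\pm$ are proper, the arc gives two families $\mathcal E_\pm$ on $\Sigma\times\operatorname{Spec}\mathbb C[[\pi]]$, with special fibers $E_\pm$. They agree, together with their sections, once $\pi$ is inverted.

For $k\in\mathbb Z$ put $\mathcal E^k=\mathcal E_+\cap\pi^k\mathcal E_-$. Let $F^k$ be the image of $\mathcal E^k$ in $E_+$, and $F_k$ the image of $\pi^{-k}\mathcal E^k$ in $E_-$. There are exact sequences
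$$0\to\mathcal E^{k-1}\xrightarrow{\pi}\mathcal E^k\to F^k\to0,\qquad 0\to\mathcal E^{k+1}\to\mathcal E^k\to F_k\to0.\tag{2.5}$$
They give isomorphisms
$$\psi_k:\ F^k/F^{k+1}\cong\mathcal E^k/(\pi\mathcal E^{k-1}+\mathcal E^{k+1})\cong F_k/F_{k-1}.$$

The common section lies in $\mathcal E^0$. So $E_+/F^0$ is a quotient of $Q_+$, and it has the same type as $F_{-1}\subset E_-$. If it were nonzero, this type would satisfy $\theta_\tau>0>\theta_\sigma$, which is impossible. Thus $F^0=E_+$ and $F_{-1}=0$, and $\psi_0$ matches the sections. Deleting repetitions gives a link.

For $k\ll0$ we have $\mathcal E^k=\mathcal E_+$, so $H^1(\mathcal E^k(n))=0$. Since $F^k$ is $n$-good, the first sequence in (2.5) gives this vanishing for all $k$, by induction.

Put $M_\pm=H^0(\mathcal E_\pm(n))$. By (2.5), the module $M_+\cap\pi^kM_-=H^0(\mathcal E^k(n))$ maps onto both $H^0(F^k(n))$ and $H^0(F_k(n))$. Choose bases of the two lattices $M_\pm$ in which the identity map is diagonal, with entries powers of $\pi$. By (c), the limit of the arc is given by the images of $M_+\cap\pi^kM_-$ and $\pi^{-k}M_+\cap M_-$, with isomorphisms induced by $\pi^{-k}$. This is the link just constructed. ∎

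### §2.4 Local structure

Let $\Gamma\subset X\times X\times\overline{\mathbf G}$ be the closure of the graph $\{(x,\gamma x,\gamma)\}$ of the action. Its part over $X_+\times X_-$ is a principal $\mathbf G\times\mathbf G$-bundle over $\widetilde{\mathcal B}$.

**Proposition 2.3.** *Every link lies in $\widetilde{\mathcal B}$, and $\Gamma\to\overline{\mathbf G}$ is smooth at the points above it.*

*Proof.* Let $G_0,\dots,G_l$ be the graded pieces of the link and $V_i=H^0(G_i(n))$. Identify both spaces $H^0(E_\pm(n))$ with $V=\bigoplus V_i$ as in (c). This gives points $x_\pm\in X_\pm$, and the link is represented by $(x_+,x_-,h(0))$.

Let $\Gamma_T$ be the closure of $\{(x,h(s)x,s):s\in T\}$ in $X\times X\times\mathbb A^l$. Closure commutes with smooth base change, so the map in (c) pulls $\Gamma$ back to $\mathbf G\times\mathbf G\times\Gamma_T$. It suffices to show that $(x_+,x_-,0)$ lies in $\Gamma_T$ and that $\Gamma_T\to\mathbb A^l$ is smooth there.

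The sheaf $\bigoplus G_i$, with the section $\phi_-$ of $G_0$, defines a $T$-fixed point $z\in X$. Write $h_\zeta=h(\zeta,\dots,\zeta)$. The limit of a quotient under a one-parameter subgroup is its associated graded quotient ([H-L], Lemma 4.4.3). Moreover the $V_0$-component of $\phi_+$ is $\phi_-$. Hence
$$\lim_{\zeta\to0}h_\zeta x_+=z=\lim_{\zeta\to0}h_\zeta^{-1}x_-.\tag{2.6}$$

Let $L=T_zX$, and let $K_i$ be the kernel of $V_i\otimes\mathcal O(-n)\to G_i$. By (2.3),
$$L\subset\bigoplus_{i,j}\mathrm{Hom}(K_i,G_j)\ \oplus\ \mathrm{Hom}(H,V)/\mathbb C\phi_-.$$
So each weight of $T$ on $L$ has the form $(s_1\cdots s_j)/(s_1\cdots s_i)$, which is a monomial or the inverse of a monomial. Write $L=L'\oplus L''$, where $h(s)|_{L'}$ and $h(s)^{-1}|_{L''}$ are polynomial in $s$. The closure of the graph of the linear action is then
$$\Gamma_L=\{(y_+,y_-,s):\ y'_-=h(s)y'_+,\ \ y''_+=h(s)^{-1}y''_-\}\cong L\times\mathbb A^l.$$

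Choose a $T$-invariant affine neighborhood of $z$ and an equivariant splitting of $\mathfrak m_z\to\mathfrak m_z/\mathfrak m_z^2$. After shrinking, we get an invariant open set $W\ni z$ and an equivariant étale map $u:W\to L$ with $u(z)=0$. By (2.6), $x_\pm\in W$.

The preimage $\Gamma_W$ of $\Gamma_L$ in $W\times W\times\mathbb A^l$ is closed, and it is smooth over $\mathbb A^l$. Its part over $T$ is isomorphic to $(W\times_LW)\times T$. There the graph of the action corresponds to the diagonal, which is open and closed. Therefore $\Gamma_T\cap(W\times W\times\mathbb A^l)$ is a union of connected components of $\Gamma_W$. It contains $(z,z,0)$.

By (2.6), $u(x_+)$ involves only nonconstant monomial weights, and $u(x_-)$ only their inverses. So the curve $\zeta\mapsto(h_\zeta x_+,h_\zeta^{-1}x_-,0)$ lies in $\Gamma_W$. It joins $(x_+,x_-,0)$ to $(z,z,0)$, which proves both assertions. ∎

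*Proof of Theorem 1.4.* By Propositions 2.2 and 2.3, the points of $\widetilde{\mathcal B}$ are the links, $\widetilde{\mathcal B}$ is smooth, and the $\Delta_j$ cut out a simple normal crossing divisor on it. The complement of this divisor is the set $U$ of links of length zero. The description of $D_{r,e}$ follows from (b) and the choice of $n$. A link of positive length has neither end in $U$, which gives (i).

Links of length one are dense in $D_{r,e}$. They form the image of an open substack of the fiber product of the stacks (2.2). So $D_{r,e}$ is irreducible or empty.

Finally, take two choices of $(n,o)$. By Proposition 2.2, the closure of $U$ in the product of the two resulting varieties maps bijectively to each factor. Both projections are isomorphisms by Zariski's main theorem. ∎

## 3. Elementary modifications

In this section and the next, $c$ is the only critical value in $[\sigma,\tau]$. Call a pair *semistable* if $\theta_c\le0$ on subsheaves of $E$ and $\theta_c\ge0$ on quotients of $Q$. All pairs in $\mathcal B_\pm$ are semistable.

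Let $\mathcal A$ be the abelian category of semistable bundles of slope $c$. For semistable $P$, let $F(P)$ be the largest subsheaf of $E$ in $\mathcal A$, and $N(P)$ the largest quotient of $Q$ in $\mathcal A$. Write
$$0\to F\to E\to G\to0,\qquad 0\to K\to Q\to N\to0.$$
Then $\theta_c<0$ on nonzero subsheaves of $G$, and $\theta_c>0$ on nonzero quotients of $K$. In particular $\mathrm{Hom}(F,G)=\mathrm{Hom}(K,N)=0$. Since no other critical value intervenes,
$$P\in\mathcal B_-\iff F(P)=0,\qquad P\in\mathcal B_+\iff N(P)=0.\tag{3.1}$$

Let $Y$ be a smooth irreducible variety with a simple normal crossing divisor $\partial Y$. Suppose it carries a family $\mathcal E$ of semistable pairs whose general member lies in $U$. Let $T^0_y\subset T_yY$ be the tangent space to the stratum of $(Y,\partial Y)$ through $y$.

**Definition 3.1.** The family is *$(+)$-admissible* if at every $y$ the Kodaira–Spencer map of $E$ induces a surjection $T^0_y\to\mathrm{Ext}^1(F,E)$. It is *$(-)$-admissible* if at every $y$ that of $Q$ induces a surjection $T_y^0\to\mathrm{Ext}^1(Q,N)$.

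**Lemma 3.2.** *The universal family on $\mathcal B_\pm$, with empty boundary, is $(\pm)$-admissible.*

*Proof.* The subsheaf $F$ is saturated. It does not contain $\phi$, for otherwise $G$ would be a quotient of $Q$ with $\theta_c(G)=d-cR<0$. So $F\oplus\mathcal O\to E$ is injective, and
$$\mathrm{Ext}^1(E,E)\to\mathrm{Ext}^1(F,E)\oplus H^1(E)$$
is surjective. The classes mapping to zero in $H^1(E)$ are those that come from deformations of the pair. This proves the first case.

For the second, $T_P\mathcal B_-\to\mathrm{Ext}^1(Q,Q)$ is surjective by §2.1, and so is $\mathrm{Ext}^1(Q,Q)\to\mathrm{Ext}^1(Q,N)$. ∎

**Proposition 3.3.** *Let $r>0$, and let the family be $(+)$-admissible with $\operatorname{rk}F\le r$ everywhere. Let $Z$ be the locus where $\operatorname{rk}F=r$.*

*(i) $Z$ is closed, smooth and transverse to all strata, with normal spaces $\mathrm{Ext}^1(F,G)$. Over $Z$ the sheaves $F,G$ form flat families $\mathcal F,\mathcal G$.*

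*(ii) Let $Y'$ be the blow-up along $Z$, with exceptional divisor $D$. Let $\partial Y'$ be the union of $D$ and the preimage of $\partial Y$. Then*
$$\mathcal E'=\ker\big(\mathcal E(D)\to\mathcal G(D)|_D\big)\supset\mathcal E,$$
*with the same section, is a $(+)$-admissible family on $Y'$. The subsheaves $F'=F(P')$ of its members have rank less than $r$.*

*(iii) At a point of $D$ there is an exact sequence $0\to G\to E'\to F\to0$, and $F'\cap G=0$.*

*Proof.* (i) The relative Quot scheme of subsheaves of type $(r,cr)$ is proper over $Y$. Such a subsheaf must equal $F$, and $\mathrm{Hom}(F,G)=0$. So this scheme is a closed subscheme of $Y$ with support $Z$.

Its tangent space is the kernel of $T_yY\to\mathrm{Ext}^1(F,G)$ ([H-L], Proposition 2.2.7). It is also the fiber product of $Y$ with the stack of short exact sequences over the smooth stack $\mathrm{Coh}_{R,d}$. By (2.1) its codimension is at most $\dim\mathrm{Ext}^1(F,G)$. Now (i) follows from admissibility and the exact sequence
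$$0\to\mathrm{Ext}^1(F,F)\to\mathrm{Ext}^1(F,E)\to\mathrm{Ext}^1(F,G)\to0.\tag{3.2}$$
The same sequence shows that the Kodaira–Spencer map of $\mathcal F$ gives a surjection
$$T^0_y\cap T_yZ\to\mathrm{Ext}^1(F,F).\tag{3.3}$$

(ii) and (iii). Nothing changes off $D$. On $D$ we have
$$0\to\mathcal G\to\mathcal E'|_D\to\mathcal F(D)\to0.\tag{3.4}$$
Let $y'\in D$ be given by a normal vector $v$ at $y$, and let $E_v$ be the corresponding deformation of $E$ over $\mathbb C[\pi]/\pi^2$. Then $E'$ is the preimage of $F$ in $E_v$, divided by $\pi F$. So the class of (3.4) at $y'$ is the image of $v$ in $\mathrm{Ext}^1(F,G)$. On the fiber $\mathbb P\,\mathrm{Ext}^1(F,G)$ of $D\to Z$, the sequence (3.4) is thus the universal nonsplit extension.

The new section is the image of $\phi$ in $G$, and $Q'$ is an extension of $F$ by $Q/F$. Hence $P'$ is semistable. The kernel $F'\cap G$ of $F'\to F$ lies in $\mathcal A$, so it is zero. The map $F'\to F$ is not an isomorphism, since the extension does not split. Hence $\operatorname{rk}F'<r$.

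For admissibility consider
$$\mathrm{Ext}^1(F',G)\to\mathrm{Ext}^1(F',E')\to\mathrm{Ext}^1(F',F)\to0.\tag{3.5}$$
The space $T^0_{y'}$ contains the tangent space to the fiber of $D\to Z$, and it maps onto $T^0_y\cap T_yZ$. Since $F'\to F$ is injective, $\mathrm{Ext}^1(F,\cdot)\to\mathrm{Ext}^1(F',\cdot)$ is surjective.

The fiber directions vary the extension class arbitrarily, so they give the whole image of the first term of (3.5). By naturality of the Kodaira–Spencer class in (3.4), the map from $T^0_{y'}$ to the last term is (3.3) followed by restriction to $F'$. This is surjective. So $T^0_{y'}$ maps onto the middle term. ∎

**Proposition 3.4.** *The analogous statement holds for a $(-)$-admissible family and the locus where $\operatorname{rk}N$ attains an upper bound $r>0$. The normal spaces are $\mathrm{Ext}^1(K,N)$, and the new family is $\mathcal E'=\ker(\mathcal E\to\mathcal N|_D)$. At a point of $D$ there is an exact sequence $0\to N\to Q'\to K\to0$, and $N\to N'$ is surjective.*

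*Proof.* Use the Quot scheme of the flat family $\mathcal Q=\mathcal E/\mathcal O$, and replace (3.2) by
$$0\to\mathrm{Ext}^1(N,N)\to\mathrm{Ext}^1(Q,N)\to\mathrm{Ext}^1(K,N)\to0.$$
This gives (i), and the surjectivity of $T_y^0\cap T_yZ\to\mathrm{Ext}^1(N,N)$.

The sheaf $\mathcal Q'=\ker(\mathcal Q\to\mathcal N|_D)$ is flat over $Y'$. As before, it restricts on a fiber of $D\to Z$ to the universal nonsplit extension of $K$ by $N$. The bundle $E'$ is an extension of $\ker(E\to N)$ by $N$, so $P'$ is semistable. The cokernel of $N\to N'$ is a quotient of $K$ in $\mathcal A$, hence zero. Non-splitting gives $\operatorname{rk}N'<r$.

Finally replace (3.5) by
$$\mathrm{Ext}^1(K,N')\to\mathrm{Ext}^1(Q',N')\to\mathrm{Ext}^1(N,N')\to0,$$
and use the surjectivity of $\mathrm{Ext}^1(\cdot,N)\to\mathrm{Ext}^1(\cdot,N')$. ∎

## 4. Crossing one critical value

*Proof of Theorem 1.5.* Start from $\mathcal B_+$ and apply Proposition 3.3 with $r=mq,\dots,q$ in turn. This gives a smooth projective variety $Y^+$ with exceptional divisors $D_k^+$.

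Off the earlier exceptional divisors, the center at stage $k$ is $S_k^+$. By transversality the center is the closure of $S_k^+$. It is irreducible or empty, because $S_k^+$ is the image of an open substack of $\mathcal X^+_{kq,kp}$. Its codimension is $-\chi(F,G)$.

Likewise Proposition 3.4 gives $Y^-\to\mathcal B_-$, with centers of codimension $-\chi(K,N)$. Riemann–Roch gives the numbers in (ii). To prove (i) and (ii) it remains to identify $Y^\pm$ with $\widetilde{\mathcal B}$.

By (3.1) the final family defines a morphism $Y^+\to\mathcal B_-$. Enlarge $n$ so that the boundedly many sheaves occurring in the two constructions are $n$-good. Fix $y\in Y^+$, and let $s_1,\dots,s_l$ be local equations of the exceptional divisors through $y$, in order of creation.

Near $y$, the direct images of the successive families, twisted by $n$, are vector bundles
$$\mathcal V_+=\mathcal V^{(0)}\subset\dots\subset\mathcal V^{(l)}=\mathcal V_-.$$
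Here $\mathcal V^{(j+1)}=\mathcal V^{(j)}+s_{j+1}^{-1}\mathcal K$, where $\mathcal K\subset\mathcal V^{(j)}$ is a subbundle with fibers $H^0(F(n))$ along $s_{j+1}=0$. We claim that for each $j$ there is a local splitting
$$\mathcal V^{(0)}=\bigoplus_{i=0}^j\mathcal W_i,\qquad \mathcal V^{(j)}=\bigoplus_{i=0}^j(s_1\cdots s_i)^{-1}\mathcal W_i,\tag{4.1}$$
such that, for $j>0$, the sum $\mathcal W$ of the summands of $\mathcal V^{(j)}$ with $i<j$ has as its fiber at $y$ the image of $\mathcal V^{(j-1)}_y$.

For $j=0$ this is trivial, with $\mathcal W=0$. Assume it for $j$. By Proposition 3.3(iii) we have $\mathcal K_y\cap\mathcal W_y=0$, so locally $\mathcal V^{(j)}=\mathcal W\oplus\mathcal K'\oplus\mathcal K$ for some $\mathcal K'$. By (4.1),
$$\mathcal V^{(0)}=\bigoplus_{i<j}\mathcal W_i+s_1\cdots s_j\mathcal V^{(j)},\qquad s_1\cdots s_j\mathcal W\subset\bigoplus_{i<j}\mathcal W_i.$$
So we may replace $\mathcal W_j$ by the two summands $s_1\cdots s_j\mathcal K'$ and $s_1\cdots s_j\mathcal K$. This proves the claim for $j+1$.

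Thus in suitable frames $\mathcal V_+\to\mathcal V_-$ is the matrix (2.4). By (c), the inclusion of $U$ extends to a birational morphism $\beta:Y^+\to\widetilde{\mathcal B}$ with $\beta^{-1}(D_k)=D^+_k$. Since $\beta$ is surjective, it maps each non-empty $D_k^+$ onto the divisor $D_k$. Each $D_k^+$ is irreducible, so $\beta$ contracts no divisor. A birational morphism of smooth projective varieties that contracts no divisor is an isomorphism.

For $Y^-$, apply the same argument to the dual bundles $\mathcal V_-^*\subset\dots\subset\mathcal V_+^*$, where $\mathcal K$ now has fibers $H^0(N(n))^*$. The condition $\mathcal K_y\cap\mathcal W_y=0$ becomes the surjectivity of $H^0(N(n))\to H^0(N'(n))$. This holds by Proposition 3.4, since the kernel of $N\to N'$ lies in $\mathcal A$ and is $n$-good. Hence $Y^-\cong\widetilde{\mathcal B}$.

For (iii), let $g\ge2$. At a general point of $S_k^+$ the bundle $F$ is stable, by (2.2). Every point in the closure of $S_j^+$ has a subsheaf in $\mathcal A$ of rank $jq$. So the closures of the non-empty $S_k^+$ are distinct irreducible components of $\mathcal B_+\setminus U$. The boundary of any compactification dominating $\mathcal B_+$ maps onto this set, so it has at least as many components. The argument for $\mathcal B_-$ is the same. ∎

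## 5. A smooth master space

We write line bundles additively and omit pull-backs from the notation.

**Lemma 5.1.** *Let $a=t_0<\dots<t_{l+1}=b$ be rational. Let $Y_0,\dots,Y_l$ be smooth projective varieties, and let $\Psi_i(t)\in\mathrm{Pic}(Y_i)_{\mathbb Q}$ be affine in $t$, with slope a line bundle $L_i$. Assume:*

*(a) $\Psi_i(t)$ is ample for $t_i<t<t_{i+1}$, and $\Psi_0(a)$, $\Psi_l(b)$ are ample.*

*(b) For $1\le i\le l$, one of $Y_{i-1},Y_i$ is the blow-up of the other, say $Y_i'$, along a smooth subvariety $Z_i$, possibly a divisor. If $C_i$ is the exceptional divisor, then $L_i=L_{i-1}-C_i$. Moreover $\Psi_{i-1}(t_i)=\Psi_i(t_i)$, and this class comes from an ample class on $Y'_i$.*

*Then there is a smooth projective variety $M$ with a quasi-free $\mathbb C^*$-action and a Kähler moment map $f:M\to[a,b]$, whose reduced space at $t\in(t_i,t_{i+1})$ is $Y_i$. Its fixed components are $Y_0,Z_1,\dots,Z_l,Y_l$, at the levels $t_0,\dots,t_{l+1}$.*

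*Proof.* Put $Y'_0=Y_0$ and $Y'_{l+1}=Y_l$. Let $W$ be a smooth projective birational model dominating all the $Y_i$. Choose divisors representing $\Psi_0(a)$ and $L_0$. By (b), the $\Psi_i$ then join to a concave piecewise affine family $\Psi(t)$ of $\mathbb Q$-divisors on $W$.

Choose $\nu_0$ so that each $\nu_0t_i$ is an integer and each $A_i=\nu_0\Psi(t_i)$ is an integral divisor whose class is very ample on $Y_i'$. By concavity,
$$S=\bigoplus_{\nu\in\nu_0\mathbb Z_{\ge0}}\ \bigoplus_{\nu a\le w\le\nu b}H^0\big(W,\nu\Psi(w/\nu)\big)$$
is a ring, where $w\in\mathbb Z$ and the term with $\nu=0$ is $\mathbb C$. Let $M=\operatorname{Proj}S$ for the grading by $\nu$, with $\mathbb C^*$ acting by the weights $w$.

The part of $S$ with $t_i\le w/\nu\le t_{i+1}$ is a finite sum of modules $\bigoplus_{j,j'\ge0}H^0(W,B+jA_i+j'A_{i+1})$, for certain divisors $B$. Since $A_i$ and $A_{i+1}$ are base point free, these modules are finite over the ring generated by $H^0(A_i)$ and $H^0(A_{i+1})$. (Apply Serre's theorem to the tautological linear system on $\mathbb P(A_i\oplus A_{i+1})$.) Hence $M$ is projective, and it is covered by the affine sets $\{s\ne0\}$ with $s\in H^0(A_i)$.

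Let $W_s\subset W$ and $Y_s\subset Y_i'$ be the sets where $s\neq0$. For $1\le i\le l$ the chart has coordinate ring
$$\bigoplus_{j<0}H^0(W_s,jL_{i-1})\oplus\bigoplus_{j\ge0}H^0(W_s,jL_i).$$
If $Y_i'=Y_{i-1}$, this is $\bigoplus_jH^0(Y_s,\mathcal I_{Z_i}^{\max(j,0)}\otimes jL_{i-1})$. If $Y_i'=Y_i$, it is $\bigoplus_jH^0(Y_s,\mathcal I_{Z_i}^{\max(-j,0)}\otimes jL_i)$.

In both cases the ring is locally the extended Rees algebra of $Z_i$. Suppose $Z_i$ is given by $z_1=\dots=z_e=0$ in étale coordinates. Then the chart has étale coordinates $v,z_1/v,\dots,z_e/v,z_{e+1},\dots$, of weights $\mp1,\pm1,\dots,\pm1,0,\dots$. For $i=0$ and $i=l+1$ the chart is a line bundle over $Y_s$. So $M$ is smooth and the action is quasi-free, with the stated fixed locus.

Embed $M$ by the degree $\nu$ part of $S$, for sufficiently divisible $\nu$, and take $1/\nu$ times a $U(1)$-invariant Fubini–Study form. The fixed components then lie at the levels $t_i$. By [K], the reduced space at a rational $t\in(t_i,t_{i+1})$ is $\operatorname{Proj}\bigoplus_\nu H^0(W,\nu\Psi(t))=Y_i$. The semistable set is constant on this interval, so the same holds at irrational levels. ∎

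*Proof of Theorem 1.6.* For non-critical $t\in[a,b]$, the space $\mathcal B_t$ contains $\mathcal B_a\cap\mathcal B_b$, so it is non-empty. On $\mathcal B_t$ put $\ell=\det\mathcal E_o$ and $\lambda_n=\det R\Gamma(\mathcal E(n))=\lambda_0+n\ell$, and set
$$\Lambda_t=(t+1-g)\ell-\lambda_0.$$
For rational $t$ this class is ample on $\mathcal B_t$. Indeed, the linearization used to construct $\mathcal B_t$ in [W], [Li] descends, for $n'\gg n\gg0$, to a positive multiple of
$$(t+n+1-g)\lambda_{n'}-(t+n'+1-g)\lambda_n=(n'-n)\Lambda_t.$$
The same class appears in [G-I]. Away from the critical values we apply Lemma 5.1 with the class $2\Lambda_t$ on $\mathcal B_t$. It remains to interpolate near each critical value $c$.

On the corresponding $\widetilde{\mathcal B}$ put $\Theta^\pm(t)=2\rho_\pm^*\Lambda_t$. Taking determinants in (4.1) gives, for all large $n$,
$$\rho_-^*\lambda_n-\rho_+^*\lambda_n=\sum_k kq\,(c+n+1-g)D_k.$$
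List the non-empty divisors among $D_m,\dots,D_1$, followed by $kq-1$ further copies of each $D_k$, as $C_1,\dots,C_\mu$. Then
$$\rho_+^*\ell=\rho_-^*\ell-\sum_jC_j,\qquad \Theta^+(t)=\Theta^-(t)-2(t-c)\sum_jC_j.\tag{5.1}$$
By Theorem 1.5 there are towers $\mathcal B_\pm=Y_0^\pm\leftarrow\dots\leftarrow Y^\pm_\mu=\widetilde{\mathcal B}$ of smooth blow-ups with exceptional divisors $C_1,\dots,C_\mu$. For the further copies, the center is the divisor $D_k$ itself.

Choose a rational $\delta\in(0,\varepsilon/2)$ so that the intervals $[c-2\delta,c+2\delta]$ are disjoint and lie in $(a,b)$. We choose rationals $\delta>\eta_1>\dots>\eta_\mu>0$ successively, and put
$$\Psi^\pm_i(x)=\Theta^\pm\big(c\pm(\delta+x)\big)-\sum_{j\le i}(\eta_j-x)C_j\in\mathrm{Pic}(Y_i^\pm)_{\mathbb Q}.$$
The classes $\Psi_0^\pm(0)$ are ample. Suppose both $\Psi^\pm_{i-1}(0)$ are ample. Take $\eta_i$ so small that, for both signs, $\Psi^\pm_{i-1}(\eta_i)$ is ample on $Y^\pm_{i-1}$ and $\Psi_i^\pm(0)=\Psi^\pm_{i-1}(0)-\eta_iC_i$ is ample on $Y_i^\pm$. Since $\Psi_i^\pm(\eta_i)=\Psi^\pm_{i-1}(\eta_i)$ is nef on $Y_i^\pm$, the class $\Psi_i^\pm(x)$ is ample for $0\le x<\eta_i$.

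Write $x_+=\max(x,0)$ and define, near $c$,
$$\Psi(t)=\Theta^-(t)-\sum_j\big[(t-c+\delta+\eta_j)_++(t-c-\delta-\eta_j)_+\big]C_j.$$
Put $\eta_{\mu+1}=0$. By (5.1), $\Psi(c\pm(\delta+x))$ equals $\Psi^\pm_i(x)$ for $\eta_{i+1}\le x\le\eta_i$, and it agrees with $\Theta^\pm$ for $x\ge\eta_1$. On $[c-\delta,c+\delta]$ it is affine with ample endpoints, so it is ample on $\widetilde{\mathcal B}$.

The hypotheses of Lemma 5.1 therefore hold, with break points $c\pm(\delta+\eta_j)$. This gives (i) and (ii). The moment map of a circle action on a compact Kähler manifold is a perfect Morse–Bott function [K]. ∎

## 6. Crossing several critical values

One might hope that $\rho_\pm$ are iterated smooth blow-ups for all $\sigma<\tau$. This is false.

**Proposition 6.1.** *Let $g\ge2$, $R=4$, $d=3k+3$, $\sigma=k-\frac35$ and $\tau=k+\frac14$. For $k\gg0$ the morphism $\rho_+$ is not a composition of blow-ups along smooth centers.*

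We need a simple lemma.

**Lemma 6.2.** *Fix a line bundle $E_0$ and a bundle $N_0$. For $k\gg0$, a general extension of $N_0(k)$ by $E_0$ has $\theta_\sigma<0$ on all nonzero subsheaves.*

*Proof.* On subsheaves of $N_0(k)$, $\theta_\sigma$ is bounded above independently of $k$, while $\theta_\sigma(E_0)\to-\infty$. So a nonzero subsheaf $S$ with $\theta_\sigma(S)\ge0$ embeds in $N_0(k)$, and the extension splits over it. Such $S\subset N_0(k)$ form a bounded family whose dimension is independent of $k$. For each of them, splitting imposes $\dim\mathrm{Ext}^1(S,E_0)$ conditions, and this number tends to infinity uniformly. ∎

*Proof of Proposition 6.1.* Let $L_1=L_2=\mathcal O(k)$ and $L_3=\mathcal O(k-1)$, and let $\Delta=x_1+\dots+x_4$ be a reduced divisor. Put
$$Q=L_1(x_1)\oplus L_2(x_2)\oplus L_3(x_3+x_4).$$
This is an extension of $\mathcal O(\Delta)/\mathcal O$ by $\bigoplus L_i$. By §2.1 it defines a pair $P$ with
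$$0\to L_1\oplus L_2\oplus L_3\to E\to\mathcal O(\Delta)\to0.$$
Since $Q$ is semistable of slope $k+1$, we have $P\in\mathcal B_+$. We construct two links over $P$.

First, let $N'$ be a nonsplit extension of $L_1$ by $L_3$. It is stable of slope $k-\frac12$. By Lemma 6.2, a general extension of $L_2\oplus N'$ by $\mathcal O(\Delta)$, with the section $1$, is $\sigma$-stable. This gives a link with $F^1=\bigoplus L_i$ and $F^2=L_1$. It lies only on $D_{3,3k-1}$ and $D_{1,k}$.

Second, take $F^1=L_1\oplus L_2$, and let $E_-$ be a general extension of $F^1$ by $E/F^1$. Lemma 6.2 applies to $E_-/L_3$, and $\theta_\sigma(L_3)<0$. Also $Q_-$ is an extension of $F^1$ by $Q/F^1$. So the pair is $\sigma$-stable, and we get a link lying only on $D_{2,2k}$.

Let $(r,e)$ be one of these three types. By (2.2), at a general point of $D_{r,e}$ the bundle $F^1$ is general, and $E_+/F^1$ is semistable of slope at most $(2k+3)/3$. For large $k$, every subsheaf of $E_+$ of slope greater than $\sigma$ therefore lies in $F^1$.

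Such a subsheaf has rank $r$. Indeed, stability of $F^1$ excludes every other possibility except type $(2,2k-1)$ inside type $(3,3k-1)$. That case is excluded by (2.1), as the relevant $\chi$ is $3-2g<0$. Consequently
$$\rho_+(D_{r,e})\subset\rho_+(D_{r',e'})\ \Longrightarrow\ r'=r.\tag{6.1}$$

Suppose $\rho_+$ is a composition of blow-ups along smooth irreducible centers of codimension at least two. The fiber over $P$ has more than one point, so there is a first center whose image $Z\subset\mathcal B_+$ contains $P$. All exceptional divisors lie outside $U$, so $Z=\rho_+(D_{r',e'})$ for some $(r',e')$.

Over a neighborhood of $P$, the set $\rho_+^{-1}(Z)$ has pure codimension one, so it is a union of boundary divisors. It contains both links. By (6.1), the second link forces $r'=2$ and the first forces $r'\in\{1,3\}$. This is a contradiction. ∎

## 7. Concluding remarks

The resolutions restrict to the spaces of pairs with fixed determinant. To see this, note that $\det:X\to\mathrm{Pic}^d(\Sigma)$ is a submersion, because $X$ is smooth over $\mathrm{Coh}_{R-1,d}$ and $Q$ may be twisted by line bundles.

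In the notation of Proposition 2.3, the map $\det$ is $T$-invariant, so its restriction to $W^T$ is a submersion at $z$. Since $\Gamma_T$ contains $\mathrm{diag}(W^T)\times\mathbb A^l$, the map $\Gamma_T\to\mathbb A^l\times\mathrm{Pic}^d(\Sigma)$ is a submersion at $(z,z,0)$. The locus where this holds is open and $T\times T$-invariant, so it contains $(x_+,x_-,0)$ by (2.6).

Hence every stratum of $\widetilde{\mathcal B}$, and therefore every center $Z_k^\pm$, is smooth over $\mathrm{Pic}^d(\Sigma)$. Smoothness, normal crossings and the factorization in Theorem 1.5 thus hold for each fixed determinant.

One question is left open. Theorem 1.5 is a strong factorization for adjacent chambers, with all the blow-ups preceding all the blow-downs. For arbitrary chambers we have obtained a canonical smooth resolution and a canonical chain of blow-ups and blow-downs, but not a strong factorization. By Proposition 6.1, such a factorization would in general need a common model other than $\widetilde{\mathcal B}$.
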